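\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Mass and angular momentum in 2D]{A positive mass theorem with angular momentum for two spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the positive mass theorem for three-dimensional space-times to data with angular momentum and arbitrary ends. A complete initial data set that satisfies the dominant energy condition and has an asymptotically conical end is a plane. Its radial coordinate, continued inward as a distance function, never enters the range in which the circles of the spinning cone with the same mass and spin are time-like. This bound is sharp, and we determine all cases of equality in it and in the mass inequality. The Milnor-Wood inequality takes the place of the Gauss-Bonnet theorem.
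\end{abstract}

\maketitle

This note concerns Einstein's equation
\[ R_{\mu\nu}-\tfrac12 R\,\bar g_{\mu\nu}=T_{\mu\nu} \]
in $1+2$ dimensions. The model for the exterior of an isolated source is the spinning cone of Deser, Jackiw and 't~Hooft \cite{DJH},
\begin{equation}\label{cone}
\bar g=-(\dd x^0+a\,\dd\theta)^2+\dd r^2+P^2r^2\,\dd\theta^2 .
\end{equation}
The mass is the angle defect $m=2\pi(1-P)$, and the spin $a$ measures the angular momentum. For $r<|a|/P$ the circles of symmetry are closed time-like curves.

Wong \cite{Wong} deduced from the Gauss-Bonnet theorem that a complete orientable surface of non-negative curvature, with finitely many ends that are all asymptotically conical, is a plane with $m\ge0$, and is flat if $m=0$. This covers maximal slices. On a general slice the curvature has no sign. For such slices positivity of the mass was shown by Ashtekar and Varadarajan \cite{AV} and by Menotti and Seminara \cite{MS}, and Galloway, Schleich and Witt \cite{GSW} proved that a \emph{compact} region with untrapped boundary is a disc.

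Our main purpose is to find the sharp constraint that the energy condition places on the second parameter in \eqref{cone}, without symmetry or maximality. We also show that a single conical end suffices, with only completeness required of the rest of the slice. Both results come from a quasilocal theorem that allows any cosmological constant.

Throughout, an \emph{initial data set} $(\Sigma,g,k)$ is a smooth connected Riemannian surface, not assumed orientable, with a symmetric two-tensor $k$. With $K$ the Gauss curvature, the energy and momentum densities are
\[ \mu=K+\det k,\qquad J=\operatorname{div}k-\dd\operatorname{tr}k, \]
and the dominant energy condition is $\mu\ge|J|$. Completeness refers to the distance function. For a closed curve $\gamma$ of length $L$, with unit normal $\nu$ and unit tangent $\tau$, we write
\[ \kappa=g(\nabla_\tau\nu,\tau),\qquad \theta_\pm=\kappa\pm k(\tau,\tau),\qquad j=\oint_\gamma k(\tau,\nu). \]
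We call $\gamma$ \emph{untrapped} if $\theta_+>0$ and $\theta_->0$, and then put $h=\oint_\gamma\sqrt{\theta_+\theta_-}$. On a boundary $\nu$ points outward, and on an oriented surface $(\nu,\tau)$ is a positive frame.

\begin{defn}\label{defend}
An \emph{asymptotically conical end} is a closed subset of $\Sigma$ diffeomorphic to $[1,\infty)\times\Real/2\pi\mathbb Z$, with coordinates $(r,\theta)$ in which
\[ |g-g_P|+r|\nabla^Pg|+r|k|=O(r^{-\epsilon}),\qquad g_P=\dd r^2+P^2r^2\dd\theta^2, \]
for some $P,\epsilon>0$. Here $\nabla^P$ and the norms are those of $g_P$. Its mass is $m=2\pi(1-P)$. We write $\gamma_r$ for the coordinate circles, and $\Sigma_r$ for $\Sigma$ with the part of the end beyond $\gamma_r$ removed. The end \emph{has spin $a$} if moreover
\[ |g-g_P|+r|\nabla^Pg|=O(r^{-1-\epsilon}),\qquad |k|=O(r^{-2}),\qquad r\,j(\gamma_r)\to2\pi a . \]
In that case the \emph{radius} of a point $p\in\Sigma$ is
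\[ B(p)=\lim_{r\to\infty}\bigl(r-\dist(p,\gamma_r)\bigr). \]
\end{defn}

\begin{rmk}
The limit exists because $|\dd r|_g-1$ and $|\partial_r|_g-1$ are $O(r^{-1-\epsilon})$. The function $B$ is $1$-Lipschitz and equals $r+o(1)$ in the end. One cannot add a constant to $r$, since
\begin{equation}\label{circles}
L(\gamma_r)=2\pi Pr+o(1),\qquad \kappa=r^{-1}+o(r^{-2}),\qquad h(\gamma_r)=2\pi P+o(r^{-1}).
\end{equation}
The slice $x^0=0$ of \eqref{cone} has $g=\dd r^2+(P^2r^2-a^2)\dd\theta^2$. For a suitable orientation the only non-zero component of $k$ is $k(\tau,\nu)=aP/(P^2r^2-a^2)$. So this slice has spin $a$, and $B=r$ on it.
\end{rmk}

\begin{thm}\label{main}
Let $(\Sigma,g,k)$ be a complete initial data set without boundary, with $\mu\ge|J|$ and with at least one asymptotically conical end.
\begin{enumerate}
\item[(i)] $\Sigma$ is diffeomorphic to $\Real^2$.
\item[(ii)] The mass satisfies $m\ge\int_\Sigma\sqrt{\mu^2-|J|^2}\,\dvol$. Equality holds if and only if the data are induced on a space-like surface in a product space-time $-(\dd x^0)^2+\hat g$. We have $m=0$ if and only if they are induced on a space-like surface in Minkowski space.
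\item[(iii)] If the end has spin $a$, then
\begin{equation}\label{spin}
B(p)\ge\frac{|a|}{P}=\frac{2\pi|a|}{2\pi-m}\qquad\text{for every }p\in\Sigma .
\end{equation}
Equality holds at $p$ if and only if $\exp_p$ is a diffeomorphism, $B-B(p)$ is the distance $s$ from $p$, and in geodesic polar coordinates of one of the two orientations
\begin{equation}\label{model}
g=\dd s^2+b^2\dd\vartheta^2,\qquad k(\nu,\nu)=0,\qquad k(\tau,\cdot)=\dd\log(s/b),
\end{equation}
where $b=b(s,\vartheta)$, $\nu=\partial_s$ and $\tau=b^{-1}\partial_\vartheta$.
\end{enumerate}
\end{thm}

We shall see that the matter in \eqref{model} has $\mu=|J|$ and circulates around $p$, and that equality in \eqref{spin} is attained for every $0<m<2\pi$ and every $a\ne0$.

For $\Lambda\in\Real$ let $c_\Lambda$ be the solution of $c'=-\Lambda-c^2$ with $c(0^+)=+\infty$. Thus $c_\Lambda(R)$ is the geodesic curvature of a circle of radius $R$ in constant curvature $\Lambda$, and $c_0(R)=1/R$.

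\begin{thm}\label{local}
Let $(\Omega,g,k)$ be a complete initial data set with compact boundary and $\mu-|J|\ge\Lambda$. Suppose that one boundary component $\gamma$ is untrapped, and that on each other component either $\theta_+\ge0$ or $\theta_-\ge0$. Let $L,h,j$ refer to $\gamma$.
\begin{enumerate}
\item[(a)] If some point has distance $R>0$ from $\partial\Omega$, then
\[ h+|j|\le L\,c_\Lambda(R), \]
and $R<\pi/(2\sqrt\Lambda)$ in case $\Lambda>0$.
\item[(b)] If $\lambda\in\Real$ satisfies $\lambda^2+\Lambda\ge0$ and $|j-\lambda L|<h$, then $\Omega$ is a compact disc and
\[ \sqrt{h^2-(j-\lambda L)^2}+\int_\Omega\sqrt{(\mu+\lambda^2)^2-|J|^2}\,\dvol\le2\pi . \]
When $\Lambda\ge0$ one may always take $\lambda=j/L$.
\end{enumerate}
\end{thm}

The proofs replace the total geodesic curvature of a curve by a translation number. Let $\mathfrak g$ be the space of functions $X=x_0+x_1\cos\varphi+x_2\sin\varphi$, regarded as vector fields $X\partial_\varphi$ on $\Real$. Their flows generate the universal cover $G$ of $PSL(2,\Real)$, whose elements commute with $z(\varphi)=\varphi+2\pi$. Inequalities in $\mathfrak g$ and in $G$ are meant pointwise. For $X\ge0$ put $\|X\|=(x_0^2-x_1^2-x_2^2)^{1/2}$. This Lorentzian norm is invariant under push-forward by $G$ and obeys the reverse triangle inequality. A path $H_t$ in $G$ has \emph{velocity} $X_t\in\mathfrak g$ if $\partial_tH_t=(\partial_\varphi H_t)X_t$. If $X_t\ge0$, its \emph{length} is $\int\|X_t\|\,\dd t$.

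We use the following standard facts about $\rot H=\lim_{n\to\infty}H^n(0)/n$; see \cite{Ghys}, \cite[\S2.3]{Cal} and \cite{Wood}. The function $\rot$ is continuous, monotone and invariant under conjugation, with $\rot H^{-1}=-\rot H$ and $\rot(zH)=\rot H+2\pi$. The number $\rot H$ lies between the extreme values of $H-\id$, and it vanishes exactly when $H$ has a fixed point. If $0<\rot H<2\pi$, then $H$ is elliptic: it is conjugate to $\varphi\mapsto\varphi+\rot H$ by an element of $G$ that can locally be chosen to depend smoothly on $H$. Finally there is the inequality of Milnor and Wood,
\begin{equation}\label{MW}
|\rot(H_1H_2)-\rot H_1-\rot H_2|\le2\pi .
\end{equation}

Let the surface be oriented, and let $e_1,e_2$ be a positive orthonormal frame with dual frame $e^1,e^2$. Put $\omega=g(\nabla e_1,e_2)$ and $k_i=k(e_i,\cdot)$. For a function $f$ consider the $\mathfrak g$-valued one-form
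\[ A=\omega+(k_2+fe^1)\cos\varphi-(k_1-fe^2)\sin\varphi . \]
It is a connection, whose transport along a curve is the element of $G$ obtained by solving $\dd\varphi+A=0$. A rotation of the frame only shifts $\varphi$. For $f=0$ this is the space-time parallel transport of the null direction $n+\cos\varphi\,e_1+\sin\varphi\,e_2$, where $n$ is the unit normal of the slice. From the structure equations
\begin{equation}\label{structure}
\begin{gathered}
\dd e^1=\omega\wedge e^2,\qquad \dd e^2=-\omega\wedge e^1,\qquad \dd\omega=-K\,\dvol,\\
\dd k_1-\omega\wedge k_2=J_2\,\dvol,\qquad \dd k_2+\omega\wedge k_1=-J_1\,\dvol
\end{gathered}
\end{equation}
we find that the curvature is $\dd A-A\wedge\partial_\varphi A=-F\,\dvol$, where
\begin{equation}\label{curv}
F=\mu+f^2+(J_1+e_2f)\cos\varphi+(J_2-e_1f)\sin\varphi .
\end{equation}
Thus $F\ge0$ whenever $\mu+f^2\ge|J|+|\dd f|$. We call a function on a compact domain \emph{admissible} if it is a uniform limit of smooth functions satisfying this inequality. If $\mu-|J|\ge\Lambda$ and $w$ is $1$-Lipschitz with values in the domain of $c_\Lambda$, then $\pm c_\Lambda(w)$ is admissible. Indeed $|c_\Lambda'|=\Lambda+c_\Lambda^2$, and $w$ is a uniform limit of smooth $1$-Lipschitz functions.

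Along a closed curve $\gamma$, in the frame $(\nu,\tau)$ and in arc length, the transport equation is
\begin{equation}\label{ode}
\varphi'=-\bigl[\kappa+k(\tau,\tau)\cos\varphi+(f-k(\tau,\nu))\sin\varphi\bigr].
\end{equation}
Let $T_f(\gamma)\in G$ be the transport once around $\gamma$ in this frame, and put
\[ \Theta_f(\gamma)=-\rot T_f(\gamma). \]
For a union of curves we add. The number $\Theta_f(\gamma)$ does not depend on the base point, is continuous under uniform convergence of $f$, and changes sign when both $\nu$ and $\tau$ are reversed. For $k=0$ and $f=0$ it is $\oint\kappa$.

\begin{lem}\label{curves}
Let $\gamma$ be a closed curve.
\begin{enumerate}
\item[(a)] If $\theta_+\ge0$ or $\theta_-\ge0$ on $\gamma$, then $\Theta_f(\gamma)\ge0$.
\item[(b)] If $|f|>|\kappa|+|k(\tau,\nu)|$ on $\gamma$, then $\Theta_f(\gamma)=0$.
\item[(c)] If $\gamma$ is untrapped and $\lambda$ is a constant with $|j-\lambda L|<h$, then $\id$ is joined to $T_\lambda(\gamma)^{-1}$ by a path of positive velocity and length $\sqrt{h^2-(j-\lambda L)^2}$. In particular $\Theta_\lambda(\gamma)>0$.
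\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{ode} is $-\theta_+$ at $\varphi=0$ and $-\theta_-$ at $\varphi=\pi$. So in case (a) solutions cannot cross one of these values upward, and $\rot T_f\le0$. In case (b) one of the intervals $[-\pi/2,\pi/2]$ and $[\pi/2,3\pi/2]$ is carried into itself, so $T_f$ has a fixed point.

For (c) put $q=\lambda-k(\tau,\nu)$. In the variable $y=\tan(\varphi/2)$, equation \eqref{ode} reads $2y'=-(\theta_++2qy+\theta_-y^2)$. Let $\xi$ be a function on $\gamma$. The substitution $y=e^\xi\tilde y$, which is the flow of $\sin\varphi\,\partial_\varphi$, conjugates $T_\lambda$. It replaces $\theta_\pm$ by $e^{\mp\xi}\theta_\pm$ and $q$ by $q+\xi'$. Since $\oint q=\lambda L-j$, we can arrange that
\[ q+\xi'=\frac{\lambda L-j}{h}\sqrt{\theta_+\theta_-}. \]
The bracket in \eqref{ode} is then a positive element of $\mathfrak g$, of norm
\[ \sqrt{\theta_+\theta_-}\,\bigl(1-(\lambda L-j)^2/h^2\bigr)^{1/2}, \]
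and it is the velocity of the inverse transport.
\end{proof}

Next we vary the curve. Let $\Phi(t,u)$ be a smooth map of $[0,1]\times\Real/\mathbb Z$ into the surface, with $\Phi^*\dvol=D\,\dd t\wedge\dd u$, and fix a frame along $\Phi$. Let $V_t$ be the transport along $u=0$ from $(0,0)$ to $(t,0)$. For $0\le u\le1$ let $W(t,u)$ be $V_t$ followed by the transport from $(t,0)$ to $(t,u)$ at constant $t$. Then $H_t=V_t^{-1}W(t,1)$ is the holonomy of the loop $\Phi(t,\cdot)$, referred to the point $(0,0)$.

\begin{lem}\label{stokes}
Let $f$ be smooth and put $\hat F=(W^{-1})_*(DF)$. In the gauge defined by $W$ on the square, the connection is $\bigl(\int_0^u\hat F(t,u')\,\dd u'\bigr)\dd t$. The path $H_t$ has velocity $X_t=\int_0^1\hat F(t,u)\,\dd u$.
\end{lem}

\begin{proof}
In this gauge $A(\partial_u)=0$ everywhere and $A(\partial_t)=0$ on $u=0$. The curvature equation becomes $\partial_uA(\partial_t)=\hat F$, which is the first claim. The transport along $u=1$ in this gauge is $W(t,1)^{-1}V_tW(0,1)=H_t^{-1}H_0$. Hence $\partial_tH_t^{-1}=-X_t\circ H_t^{-1}$, which is equivalent to the second claim.
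\end{proof}

We record two cases. First let $\gamma$ and $\gamma'$ bound an annulus, with $\nu$ pointing into it along $\gamma$ and out of it along $\gamma'$. Let $\Phi$ parametrize the annulus, and take $e_2$ in the direction of $\partial_u\Phi$. For admissible $f$ we obtain, after passing to a uniform limit,
\begin{equation}\label{mono}
T_f(\gamma')\ge V\,T_f(\gamma)\,V^{-1},\qquad\text{hence}\qquad\Theta_f(\gamma')\le\Theta_f(\gamma).
\end{equation}
Here $V$ is the transport along the arc $\Phi(\cdot,0)$, which may be any embedded arc crossing the annulus transversally to its boundary. Differentiating the transport equation in the initial value gives
\begin{equation}\label{distort}
|\log\partial_\varphi V|\le\int_{\text{arc}}(|k|+|f|).
\end{equation}

Second, let $\Phi$ be polar coordinates on a disc $\Omega$, and use a frame that is smooth on $\Omega$ and equals $(\nu,\tau)$ at the base point of $\partial\Omega$. Since $(\nu,\tau)$ makes one full turn relative to this frame,
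\begin{equation}\label{disc}
H_0=\id,\qquad V_1H_1V_1^{-1}=z\,T_f(\partial\Omega).
\end{equation}
If $F\ge0$, the reverse triangle inequality shows that this path has length at least $\int_\Omega\|F\|\,\dvol$.

The inequality in the next lemma is due to Menotti and Seminara \cite[(21)]{MS}. We give a proof because we need the case of equality.

\begin{lem}\label{length}
Let $H_t$, $0\le t\le1$, be a piecewise smooth path with $H_0=\id$, velocity $X_t\ge0$ and $\rot H_1<2\pi$. Then $\rot H_t-\int_0^t\|X\|$ is non-decreasing. If it vanishes at $t=1$ and $\rot H_1>0$, then all $X_t$ are multiples of a single positive $U\in\mathfrak g$.
\end{lem}

\begin{proof}
The function $\alpha(t)=\rot H_t$ is continuous and non-decreasing. Let $[0,t_0]$ be its zero set. A fixed point of $H_{t_0}$ is fixed by all earlier $H_t$, by monotonicity. So for $t<t_0$ the field $X_t$ has a zero, and $\|X_t\|=0$.

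For $t>t_0$ write locally $H_t(\varphi)=C_t(C_t^{-1}(\varphi)+\alpha(t))$. After a constant conjugation we may assume that $C_t=\id$ at the time considered. Put $Y=\partial_tC_t\in\mathfrak g$. Then
\[ X_t(\varphi)=\alpha'+Y(\varphi+\alpha)-Y(\varphi). \]
Thus $\alpha'$ is the mean value of $X_t$, which is at least $\|X_t\|$. Equality forces $X_t$ to be constant in $\varphi$. Then so is $Y$, because $\alpha\notin2\pi\mathbb Z$. In that case $U=(C_t)_*1$ is independent of $t$, and $H_t=\exp(\alpha(t)U)$ for $t>t_0$. By continuity $H_{t_0}=\id$, and so $X_t=0$ for $t<t_0$.
\end{proof}

The next lemma is our substitute for the Gauss-Bonnet theorem.

\begin{lem}\label{GB}
Let $(\Omega,g,k)$ be oriented and complete, with non-empty compact boundary.
\begin{enumerate}
\item[(a)] If $\Omega$ is compact and not a disc, then $\Theta_f(\partial\Omega)\le0$ for every admissible $f$.
\item[(b)] Suppose that $\mu-|J|\ge\Lambda$, that $c_\Lambda>0$ on $(0,R]$, and that some point has distance greater than $R$ from $\partial\Omega$. Then $\Theta_\lambda(\partial\Omega)\le0$ for $\lambda=\pm c_\Lambda(R)$.
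\end{enumerate}
\end{lem}

\begin{proof}
(a) For an annulus this is \eqref{mono}. Any other such surface can be cut into pairs of pants, and the two sides of each cut contribute opposite amounts. So let $\Omega$ be a plane domain with outer boundary $\gamma_0$ and inner boundaries $\gamma_1,\gamma_2$. Orthonormalize the coordinate frame, and let $H_i$ be the counterclockwise transport around $\gamma_i$ in this frame. Counting turns as in \eqref{disc},
\[ \rot H_0=2\pi-\Theta_f(\gamma_0),\qquad \rot H_i=2\pi+\Theta_f(\gamma_i)\quad(i=1,2). \]
Join $\gamma_1$ to $\gamma_2$ by an embedded arc, with transport $V$. A thin neighbourhood of the union of $\gamma_1$, $\gamma_2$ and the arc is bounded by a smooth curve, which together with $\gamma_0$ bounds an annulus. As the neighbourhood shrinks, the transport around this curve tends to $H_1V^{-1}H_2V$. By \eqref{mono} and \eqref{MW},
\[ \rot H_0\ge\rot(H_1V^{-1}H_2V)\ge\rot H_1+\rot H_2-2\pi, \]
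which is the claim.

(b) There is a compact connected smooth subdomain $\Omega'$ with $\partial\Omega'=\partial\Omega\sqcup\Gamma$, where $\Gamma$ is non-empty and has distance at least $R$ from $\partial\Omega$. If $\Omega$ is compact, remove a small disc about the given point. Otherwise take a large member of an exhaustion. For small $\delta>0$ the function
\[ f=\pm c_\Lambda(w),\qquad w=\max\{R-\dist(\cdot,\partial\Omega),\,\delta\}, \]
is admissible on $\Omega'$ and equals $\lambda$ on $\partial\Omega$. On $\Gamma$ it equals $\pm c_\Lambda(\delta)$, so $\Theta_f(\Gamma)=0$ by Lemma \ref{curves}(b). As $\Omega'$ has disconnected boundary, part (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $\Omega$ is oriented. Indeed, the orientation cover of a non-orientable $\Omega$ satisfies the same hypotheses, with a lift of $\gamma$ and the same $R$, and it is not a disc. By Lemma \ref{curves}(a) and (c),
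\begin{equation}\label{window}
\Theta_\lambda(\partial\Omega)>0\qquad\text{for }\lambda\in I=\Bigl(\frac{j-h}{L},\frac{j+h}{L}\Bigr).
\end{equation}
By Lemma \ref{GB}(b), $I$ contains none of the numbers $\pm c_\Lambda(R')$ with $R'<R$ and $c_\Lambda>0$ on $(0,R']$. If $\Lambda>0$ and $R\ge\pi/(2\sqrt\Lambda)$, these are all the non-zero real numbers, which is impossible. In the remaining cases they are all the $\lambda$ with $|\lambda|>c_\Lambda(R)$. This proves (a).

Let $\lambda$ be as in (b). If $\Omega$ were not compact, (a) would hold for all $R$. It would give $\Lambda\le0$ and $h+|j|\le L\sqrt{-\Lambda}\le L|\lambda|$, contrary to $\lambda\in I$. So $\Omega$ is compact. The constant $\lambda$ is admissible, and \eqref{window} and Lemma \ref{GB}(a) show that $\Omega$ is a disc.

By \eqref{disc}, $\id$ is joined to $zT_\lambda(\gamma)$ by a path of non-negative velocity and length at least $\int_\Omega\sqrt{(\mu+\lambda^2)^2-|J|^2}\,\dvol$. Continue it to $z$ by a left translate of the path in Lemma \ref{curves}(c). That path has positive velocity, so the combined path is strictly below $z$, and has $\rot<2\pi$, until its endpoint. By Lemma \ref{length} its length is at most $2\pi$.
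\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (i) and (ii)]
For large $r$ the circle $\gamma_r$ is untrapped. Theorem \ref{local}(b), with $\Lambda=0$ and $\lambda=j/L$, shows that $\Sigma_r$ is a disc. This proves (i).

Extend $(r,\theta)$ from a neighbourhood of infinity to polar coordinates on $\Sigma$. Apply Lemma \ref{stokes} with $f=0$ and a global frame to obtain a path $H_r$, $0\le r<\infty$. By \eqref{ode} and the decay conditions, $T_0(\gamma_r)-\id\to-2\pi P$ uniformly. So by \eqref{disc}, $\rot H_r$ increases to $m<2\pi$. Lemma \ref{length} gives
\begin{equation}\label{chain}
m\ge\int_0^\infty\|X_r\|\,\dd r\ge\int_\Sigma\|F\|\,\dvol=\int_\Sigma\sqrt{\mu^2-|J|^2}\,\dvol .
\end{equation}

Suppose that equality holds and $m>0$. By Lemma \ref{length} all $X_r$ are multiples of one $U>0$. By equality in the reverse triangle inequality, so are all values of $\hat F$. By Lemma \ref{stokes} the section $W_*U$ is then parallel. It is single-valued because $H_r$ preserves $U$, and it is smooth at the origin because it is obtained by radial transport.

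Suppose instead that $m=0$. Then $V_rH_rV_r^{-1}\to\id$ uniformly. Since $|k|$ is integrable along a coordinate ray, \eqref{distort} shows that $H_r\to\id$. But $H_r$ is non-decreasing and starts at $\id$, so it is constant. Hence $F\equiv0$, and any $U>0$ extends to a parallel section.

In both cases we have a positive parallel section $U=N+Y_1\cos\varphi+Y_2\sin\varphi$, which we normalize by $N^2-|Y|^2=1$. The condition of being parallel is $\dd U+U\partial_\varphi A-A\partial_\varphi U=0$, that is,
\begin{equation}\label{KID}
\dd N=k(Y,\cdot),\qquad\nabla Y=Nk .
\end{equation}
As $k$ is symmetric and $\Sigma$ is a plane, $Y=\nabla\psi$ for some function $\psi$. The metric $\hat g=g+\dd\psi^2$ is complete, and the graph $x^0=\psi$ in $-(\dd x^0)^2+\hat g$ has induced metric $g$. Along the graph the parallel field $\partial_0$ equals $Nn-\nabla\psi$. Differentiating this, we see that the second fundamental form is $N^{-1}\nabla^2\psi=k$. The Einstein tensor of the product is $\hat K(\dd x^0)^2$, so $\mu=\hat KN^2$. If $m=0$, then $\hat K=0$ and the product is Minkowski space.

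Conversely, on a space-like surface in a product, $\partial_0$ gives a solution of \eqref{KID}, and so a parallel $U>0$ with $\|U\|=1$. The curvature commutes with $U$ and is therefore a multiple of it. Hence $H_r=\exp\bigl((\int_{\Sigma_r}\|F\|\,\dvol)\,U\bigr)$, and equality holds in \eqref{chain}. In Minkowski space $F=0$, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (iii)]
Theorem \ref{local}(a) on $\Sigma_r$, together with \eqref{circles}, gives
\[ \dist(p,\gamma_r)\le\frac{L}{h+|j|}=r-\frac{|a|}{P}+o(1). \]
This is \eqref{spin}. For the case of equality put $\beta=B(p)$ and $s=\dist(p,\cdot)$, so that $B-\beta\le s$.

We first show that if $f=r^{-1}+O(r^{-2})$ is continuous, then
\begin{equation}\label{expand}
\max\bigl(T_f(\gamma_r)-\id\bigr)=\oint_{\gamma_r}(f-\kappa)-j+o(r^{-1}).
\end{equation}
Write \eqref{ode} as $\varphi'=-\kappa(1+\sin\varphi)+E$, where
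\[ E=-(f-\kappa-k(\tau,\nu))\sin\varphi-k(\tau,\tau)\cos\varphi=O(r^{-2}). \]
The solution starting at $-\pi/2$ stays within $O(r^{-1})$ of that value. So its displacement is $\oint(f-\kappa)-j+O(r^{-2})$. A solution of maximal displacement therefore has $\oint\kappa(1+\sin\varphi)=O(r^{-1})$. Its total variation is then $O(r^{-1})$, and so $1+\sin\varphi=O(r^{-1})$ all along it. Its displacement is at most $\oint E=\oint(f-\kappa)-j+O(r^{-3/2})$. This proves \eqref{expand}.

Now assume equality at $p$, and orient $\Sigma$ so that $a=P\beta$. Let $w$ be any $1$-Lipschitz function with $w(p)=0$, with $w>0$ elsewhere, and with $w\ge B-\beta$. We claim that for every smooth simple closed curve $\gamma$ enclosing $p$,
\begin{equation}\label{parabolic}
\max\bigl(T_{1/w}(\gamma)-\id\bigr)=0 .
\end{equation}

The function $w_\eta=\max\{w-\eta,\delta\}$ equals $\delta$ on the geodesic circle of small radius $\eta$ about $p$. For $\delta\ll\eta$ the transport $T_{1/w_\eta}$ around this circle has a fixed point, by Lemma \ref{curves}(b). By \eqref{mono}, $\max(T_{1/w_\eta}(\gamma)-\id)\ge0$. Letting $\eta\to0$ gives the inequality $\ge$ in \eqref{parabolic}.

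For the reverse inequality, note that $r-\beta-o(1)\le w\le r+O(1)$ in the end. So \eqref{expand} and \eqref{circles} give
\[ \max\bigl(T_{1/w}(\gamma_r)-\id\bigr)\le\frac{2\pi(P\beta-a)}{r}+o(r^{-1})=o(r^{-1}). \]
Apply \eqref{mono} between $\gamma$ and $\gamma_r$, along a fixed arc that is eventually a coordinate ray. By \eqref{distort}, $\partial_\varphi V\ge1/(Cr)$ with $C$ independent of $r$. Hence $T_{1/w}(\gamma)-\id\le Cr\cdot o(r^{-1})$. Letting $r\to\infty$ proves \eqref{parabolic}.

Suppose that $B(x)-\beta<s(x)$ at some point $x$. Then $x\ne p$, and for small $\eta>0$ the function
\[ w=\min\bigl\{s,\ s(x)-2\eta+\max\{\dist(x,\cdot),\eta\}\bigr\} \]
has the properties required for \eqref{parabolic}. It is constant on the $\eta$-ball about $x$, so for $f=1/w$ we have $F\ge f^2>0$ there. Take $\gamma$ through $x$, and push a short arc of it outward within this ball to obtain a curve $\gamma'$. By Lemma \ref{stokes} this strictly increases the transport along the arc, and the rest of the transport is unchanged. Thus $T_f(\gamma')>T_f(\gamma)$, and \eqref{parabolic} cannot hold for both curves. We conclude that $B=\beta+s$.

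From any point $x$, a limit of shortest paths to the circles $\gamma_r$ is a ray along which $B$ increases at unit rate. Then so does $s$, and shortest paths from $p$ to $x$ continue to minimize beyond $x$. So $p$ has no cut points, and $\exp_p$ is a diffeomorphism.

We may now take $w=s$ and apply Lemma \ref{stokes} to any annulus $s_0\le s\le s_1$, in polar coordinates and in the frame $(\nu,\tau)$. By \eqref{parabolic} all $H_t\le\id$, and $H_0$ has a fixed point $\varphi_0$. By monotonicity $\varphi_0$ is fixed by all $H_t$, so $\hat F(t,u)$ vanishes at $\varphi_0$ for all $t,u$. Hence $\varphi=W(t,u)(\varphi_0)$ solves $\dd\varphi+A=0$, and $F$ vanishes at this $\varphi$. But by \eqref{curv},
\[ F=(\mu+J_1\cos\varphi+J_2\sin\varphi)+s^{-2}(1+\sin\varphi) \]
is a sum of two non-negative terms. Therefore $\varphi\equiv-\pi/2$ modulo $2\pi$, $J_2=\mu$ and $J_1=0$.

The equation $\dd\varphi+A=0$ becomes $\omega+k_1=s^{-1}e^2$. Since $\omega=\kappa e^2$, it says that
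\[ k(\nu,\nu)=0,\qquad k(\tau,\nu)=s^{-1}-\kappa=\partial_s\log(s/b). \]
Moreover $\omega\wedge k_1=0$, so $J_1=0$ and \eqref{structure} show that $k_2$ is closed. The closed form $k_2-\dd\log(s/b)$ annihilates $\partial_s$, so its value on $\partial_\vartheta$ is independent of $s$. That value tends to zero with $s$. This proves \eqref{model}.

Conversely, assume \eqref{model} and $B=\beta+s$. Put $v=b^2/s$ and $q=k(\tau,\nu)$, so that $\kappa+q=1/s$ and $\kappa-q=\partial_sv/v$. We have $\mu=-\partial_s\kappa-\kappa^2-q^2$, and \eqref{structure} gives $J_1=0$ and $J_2=\partial_sq+2\kappa q$. Thus
\begin{equation}\label{riccati}
\mu\mp J_2=-\partial_s(\kappa\pm q)-(\kappa\pm q)^2 ,
\end{equation}
and so $\mu=J_2=-\partial_s^2v/(2v)$. Being positive and concave in $s$ on $(0,\infty)$, the function $v$ is non-decreasing in $s$. Hence $\kappa>0$.

On a circle of constant $s$, equation \eqref{ode} with $f=1/s$ reads
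\[ \varphi'=-\kappa(1+\sin\varphi)-\sigma'\cos\varphi,\qquad\sigma=\log(s/b). \]
Substituting by the flow of $\cos\varphi\,\partial_\varphi$ for time $-\sigma$ removes the last term and preserves the sign of the first. So $T_f\le\id$ on these circles, and by \eqref{mono} also on each $\gamma_r$ enclosing $p$. Since $s=r-\beta+o(1)$ on $\gamma_r$, equation \eqref{expand} gives $P\beta\le a$. Together with \eqref{spin}, this is equality.
\end{proof}

\begin{rmk}
The bound \eqref{spin} cannot be improved for any $0<m<2\pi$ and any $a$. Let $u_\pm(s)$ be smooth, positive and concave on $(0,\infty)$, and equal to $s$ near $0$. Put
\[ g=\dd s^2+u_+u_-\,\dd\theta^2,\qquad k(\tau,\nu)=\tfrac12\partial_s\log(u_+/u_-),\qquad k(\nu,\nu)=k(\tau,\tau)=0 . \]
Again $J_1=0$ and \eqref{riccati} holds. It gives $\mu\mp J_2=-u_\pm''/u_\pm\ge0$. Suppose that $u_\pm=\alpha_\pm(s+s_\pm)$ for large $s$. Then the end is exactly the slice $x^0=0$ of \eqref{cone}, with
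\[ P^2=\alpha_+\alpha_-,\qquad a=\tfrac12P(s_--s_+),\qquad B=s+\tfrac12(s_++s_-). \]
For each sign we may prescribe any $0<\alpha_\pm<1$ and $s_\pm>0$, or else take $u_\pm=s$. So for $0<P<1$ and any $a$, every positive number not less than $|a|/P$ occurs as $\min B$. Equality in \eqref{spin} holds at the centre when $u_+=s$. Extremal data need not be symmetric: in \eqref{model} one may let $v=b^2/s$ depend on $\vartheta$ in a compact annulus, keeping it concave in $s$.
\end{rmk}

\begin{rmk}
For a compact disc $\Omega$, the number $m(\Omega)=2\pi-\Theta_0(\partial\Omega)$ extends the quasilocal mass of \cite{Wong} to general slices. Below $2\pi$ it is the holonomy mass of \cite{MS}. If $\mu\ge|J|$, it is non-negative and monotone by \eqref{disc} and \eqref{mono}. Our method adds that $m(\Omega)\le2\pi$ for every disc in every complete non-compact initial data set without boundary that satisfies $\mu\ge|J|$. To see this, apply Lemma \ref{GB}(b) to the complement of the disc, in the orientation cover if necessary, and let $R\to\infty$. So the upper bound on the mass, found in \cite{AV} under asymptotic conditions, follows from completeness alone. For $k=0$ it is Cohn-Vossen's inequality for surfaces of non-negative curvature.
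\end{rmk}

\begin{rmk}
We indicate what is owed to earlier work. For $k=0$, parts (i) and (ii) of Theorem \ref{main} contain the theorem of \cite{Wong}. The use of the holonomy of expanding loops, as in Lemmas \ref{stokes} and \ref{length}, is due to Menotti and Seminara \cite{MS}. Once $\Sigma$ is known to be a plane, the inequality in (ii) follows from their estimate, and they observed that static solutions saturate it. Positivity and the case $m=0$ are treated with spinors in \cite{AV}, for one-ended data under the fall-off conditions of that paper.

For compact $\Omega$ with untrapped boundary and $\Lambda\ge0$, the topological conclusion of Theorem \ref{local}(b) is contained in \cite[Theorem 4.1]{GSW}. It is proved there with Jang's equation, and the bound $h\le2\pi$ can be extracted from that proof. For curves in Minkowski space that bound is the reverse Fenchel inequality of \cite{YM}.

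For constant $f$, the form $A$ is one of the two Chern-Simons connections of anti-de Sitter gravity \cite{AT}, which are also used in \cite{MS}. Letting $f$ blow up according to a Riccati equation imitates the potentials used for $\mu$-bubbles and Callias operators. See \cite{CLZ}, where arbitrary ends are treated in this way for spin data of dimension at least three. Milnor-Wood inequalities for connections whose curvature has a sign are familiar in contact topology; see \cite{ET}.

To our knowledge the new statements are the spin bound \eqref{spin} with its equality case, the necessity of the product structure in (ii), the allowance of arbitrary ends, and the inequalities of Theorem \ref{local} with their angular momentum terms.
\end{rmk}

\begin{rmk}
Theorem \ref{local} also applies to other asymptotics. Take $\Lambda=-1$, and let $\gamma$ be a large circle of symmetry in a BTZ end of mass $M$ and angular momentum $\mathcal J$, normalized so that anti-de Sitter space has $M=-1$. Then $L=2\pi r$, $|j|=\pi|\mathcal J|/r$ and $h^2=4\pi^2(r^2-M+\mathcal J^2/4r^2)$, so that
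\[ h^2-(|j|-L)^2=4\pi^2(|\mathcal J|-M). \]
Part (b) with $\lambda=\pm1$ shows that $M\ge|\mathcal J|$ unless the complete region inside $\gamma$ is a disc, and that $M\ge|\mathcal J|-1$ in all cases. For bounds of this kind see \cite{CCQW} and \cite[Theorem 2.2]{MRS}. The latter obtains the stronger bound on a compact region with a spin structure that is periodic along $\gamma$. No such structure exists when $\gamma$ is the whole boundary of a compact surface of positive genus, a case which is included here.
\end{rmk}

\end{document}
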